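\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Log canonical rings and numerical dimension]{Log canonical rings and numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ks}{\kappa_\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Fujino and Gongyo that finite
generation of log canonical rings in dimension $n$, its special case for plt
pairs of log general type, and the existence of good minimal models in dimension
at most $n-1$ are equivalent. The proof passes through a single statement, the
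equality of the Kodaira dimension and the numerical dimension, which can be read
off from generators of the log canonical ring of a $\mathbb P^1$-bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns a theorem of Fujino and Gongyo which ties together three
statements of minimal model theory.

\begin{conj}\label{A}
For every projective lc pair $(X,\Delta)$ with rational coefficients, the
$\mathbb C$-algebra
$$R(X,\Delta)=\bigoplus_{m\geq 0}H^0(X,\lfloor m(K_X+\Delta)\rfloor)$$
is finitely generated.
\end{conj}

\begin{conj}\label{B}
The conclusion of Conjecture \ref{A} holds whenever, in addition, $(X,\Delta)$ is
plt, $\lfloor\Delta\rfloor$ is irreducible, and $K_X+\Delta$ is big.
\end{conj}

\begin{conj}\label{C}
Every projective $\Q$-factorial dlt pair $(X,\Delta)$ with real coefficients and
with $K_X+\Delta$ pseudo-effective has a good minimal model.
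\end{conj}

A subscript $n$ or $\leq n$ restricts a statement to varieties of that
dimension.

\begin{thm}[{Main Theorem, \cite[Theorem 1.1]{fg}}]\label{main}
For every $n\geq 1$, each of Conjectures \ref{A}$_n$, \ref{B}$_n$, and
\ref{C}$_{\leq n-1}$ implies the other two.
\end{thm}

The proof in \cite{fg} is an interlocking induction on three auxiliary
conjectures: abundance, non-vanishing for smooth varieties, and non-vanishing for
lc pairs. It moves between them and the statements above by quoting
\cite[Theorem A.6]{lazic}, \cite[Theorem 8.8]{dhp}, \cite[Theorem 1.5]{gongyo},
\cite[Theorems 4.6 and 5.5]{fg-rep}, and \cite[Proposition 3.1]{fukuda}. These
reductions rest in turn on Ambro's canonical bundle formula, on abundance in
numerical dimension zero, and on the base point free theorems of Kawamata and
Fujino for abundant divisors.

We invoke none of these results. Our only auxiliary statement is the equality
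$\kappa=\ks$ for log canonical divisors, where $\ks$ is Nakayama's numerical
dimension. Let $(X,\Delta)$ be klt, let $D=K_X+\Delta$, and let $A$ be
sufficiently ample. Conjecture \ref{B} for a $\mathbb P^1$-bundle over $X$ makes
$\bigoplus_mH^0(X,mD+A)$ a finite module over $\bigoplus_mH^0(X,mD)$, and so
$\kappa(D)=\ks(D)$. This treats non-vanishing and abundance at the same time, for
all rational klt boundaries, with no minimal model program. The equality makes
sense without nefness, and it descends along surjective morphisms. We can
therefore carry it from klt pairs to lc pairs before knowing that these have
minimal models. One application of Koll\'ar's injectivity theorem then converts
it into semi-ampleness.

Apart from textbook material, we quote four general results, on all of which
\cite{fg} depends as well: the results of \cite{bchm}, the ACC theorems of
\cite{hmx}, Birkar's construction of log minimal models \cite{birkar}, and the
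gluing theorem of \cite{fg-rep}. They are stated in Section \ref{prelim}, and
every reduction is proved in Section \ref{proof}. The argument also gives the
following.

\begin{cor}\label{cor}
The statements in Theorem \ref{main} hold if and only if
$\kappa(K_X+\Delta)=\ks(K_X+\Delta)$ for all projective klt pairs of dimension at
most $n-1$ with rational coefficients.
\end{cor}

Several ideas are borrowed. The $\mathbb P^1$-bundle comes from
\cite[Theorem A.6]{lazic}, and its bigraded ring appears in the referee's proof of
\cite[Lemma 3.2]{fg}. The relation of finite generation of the above modules to
$\ks$ and to good minimal models was studied by Birkar \cite{birkar-mod}. Lemma
\ref{acc}(1) is a version of \cite[Proposition 8.7]{dhp} and
\cite[Lemma 3.1]{gongyo}. In Lemma \ref{lc}, the restriction to a horizontal
boundary component follows \cite{kmm} and \cite{gongyo}, and the extraction of
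divisors over a Mori fiber space is modeled on Hashizume's work on non-vanishing
\cite{has1,has2}. A related reduction for good minimal models is
\cite[Theorem 1.3]{lm}. In Lemma \ref{semiample}, Step 1 adapts
\cite[Theorem 7.3]{kawamata}, Step 2 is the usual device from base point free
theorems, and the lifting in Step 3 has precedents in \cite{kmm} and
\cite{fukuda}.

Proofs of Conjecture \ref{C} in all dimensions have been given in recent preprints
of OpenAI \cite{openai} and of Hu, Ji, and Liu \cite{hjl}. They yield Theorem
\ref{main} by showing that all three statements are true. That route is much
longer; \cite{hjl}, for instance, takes \cite[Theorem 1.3]{lm} and the gluing
theorem among its inputs. We do not use these preprints, and we keep the word
``conjecture'' to agree with \cite{fg}.

All varieties are projective over $\mathbb C$. For singularities of pairs,
adjunction, dlt blow-ups, and the steps of the minimal model program (MMP), we
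refer to \cite{km} and \cite{fujino}.

\section{Preliminaries}\label{prelim}

We fix the terminology and state the results to be quoted.

\begin{say}[Pairs and models]
In a pair $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective
$\R$-divisor, and $K_X+\Delta$ is $\R$-Cartier. We speak of a \emph{$\Q$-pair} if
$\Delta$ is rational. A \emph{boundary} has coefficients in $[0,1]$. A pair is
\emph{log smooth} if $X$ is smooth and $\Delta$ is a boundary with simple normal
crossing support. We write $a(P,X,\Delta)$ for the discrepancy of a prime divisor
$P$ over $X$.

As in \cite{fg}, log minimal models are taken in the sense of Birkar and Shokurov.
Thus a \emph{log minimal model} of an lc pair $(X,\Delta)$ is a $\Q$-factorial dlt
pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y$ nef, together with a birational map
$X\dashrightarrow Y$, subject to two conditions. First, $\Delta_Y$ is the sum of
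the transform of $\Delta$ and all prime divisors on $Y$ exceptional over $X$.
Second, $a(P,X,\Delta)<a(P,Y,\Delta_Y)$ for every prime divisor $P$ on $X$ that is
contracted. The model is \emph{good} if $K_Y+\Delta_Y$ is semi-ample.
\end{say}

\begin{say}[Numerical dimension]\label{num}
Let $D$ be a $\Q$-divisor on a normal variety $X$, and let $r$ be a positive
integer with $rD$ Cartier. Then $\ks(D)$ is the largest integer $k\geq0$ such that
$$\limsup_{m\to\infty}\ h^0(X,mrD+A)/m^k>0$$
for some Cartier divisor $A$, and $\ks(D)=-\infty$ if there is no such $k$. It
does not depend on $r$, and it suffices to let $A$ run through large multiples of
an ample divisor.

We use the following basic properties from \cite[Chapter V, \S\S1--2]{nakayama}.
One has $\kappa(D)\leq\ks(D)$, and $\ks(D)\geq0$ exactly when $D$ is
pseudo-effective. For nef $D$, the number $\ks(D)$ is the usual numerical
dimension, so it is zero only if $D\equiv0$. Moreover, both $\kappa$ and $\ks$
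\begin{itemize}
\item[(a)] are invariant under $\Q$-linear equivalence and positive rational
multiples, and do not decrease when an effective divisor is added;
\item[(b)] are invariant under pull-back by surjective morphisms of normal
varieties;
\item[(c)] take the same value on $D$ and on $p^*D+E$, if $p$ is a resolution and
$E\geq0$ is $p$-exceptional.
\end{itemize}

We call $D$ \emph{abundant} if $\kappa(D)=\ks(D)$. This holds if $D$ is semi-ample
or is not pseudo-effective. A pseudo-effective abundant divisor is $\Q$-linearly
equivalent to an effective one. If $D$ is nef and abundant, then by
\cite[Proposition 2.1]{kawamata} there are a resolution $p\colon W\to X$, a
surjective morphism $h\colon W\to Z$ to a smooth variety, and a nef and big
$\Q$-divisor $N$ on $Z$ with
\begin{equation}\label{pullback}
p^*D\sim_\Q h^*N.
\end{equation}
\end{say}

\begin{say}[Change of model]\label{change}
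Let $(X,\Delta)$ and $(Y,\Delta_Y)$ be birational $\Q$-pairs. Suppose that
$a(P,X,\Delta)\leq a(P,Y,\Delta_Y)$ for all prime divisors $P$ on $X$, and that
the opposite inequality holds for all prime divisors on $Y$. On a common
resolution, take the coefficientwise maximum of the pull-backs of $K_X+\Delta$ and
$K_Y+\Delta_Y$. It exceeds the first by a divisor exceptional over $X$, and the
second by a divisor exceptional over $Y$. Hence the two pairs have the same log
canonical ring, the same $\kappa$, and the same $\ks$.

This applies to steps of the MMP and to log minimal models. It also applies to a
log resolution of an lc pair, equipped with the transform of $\Delta$ plus the
reduced exceptional divisor. We call this a \emph{log smooth model}. For a klt
pair we may instead give the exceptional divisors a rational coefficient slightly
less than one, and so remain klt.
\end{say}

\begin{thm}[{\cite[Corollaries 1.3.2, 1.3.3, 1.4.2, and 1.4.3]{bchm}}]\label{BCHM}
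\leavevmode
\begin{enumerate}
\item If $(X,\Gamma)$ is $\Q$-factorial dlt and $K_X+\Gamma$ is not
pseudo-effective, then some $(K_X+\Gamma)$-MMP ends with a Mori fiber space.
\item Given a klt pair $(X,\Gamma)$ and finitely many exceptional divisors over
$X$ of negative discrepancy, there is a birational morphism $Y\to X$, with $Y$
$\Q$-factorial, whose exceptional divisors are exactly these.
\item Let $(Y,\Theta)$ be a $\Q$-factorial klt pair with $-(K_Y+\Theta)$ nef and
big over $Z$. For every $\Q$-divisor $D$ that is pseudo-effective over $Z$, some
$D$-MMP over $Z$ ends with a model on which the transform of $D$ is semi-ample
over $Z$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{hmx}}]\label{HMX}
Fix $d$ and a set $I\subset[0,1]$ satisfying the descending chain condition (DCC).
Consider pairs $(X,\Delta)$ of dimension at most $d$ with coefficients in $I$.
\begin{enumerate}
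\item The log canonical thresholds of the divisors $\Delta$, for $X$
$\Q$-factorial and klt, satisfy the ascending chain condition.
\item Only finitely many coefficients occur in those pairs that are lc with
$K_X+\Delta\equiv0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.4, Corollary 1.7, Proposition 3.2(3)]{birkar}}]\label{Birkar}
\leavevmode
\begin{enumerate}
\item Call a pair \emph{effective} if $K_X+\Delta$ is $\R$-linearly equivalent to
an effective divisor. If every lc pair of dimension at most $n-1$ with
$K_X+\Delta$ pseudo-effective is effective, then every effective lc pair of
dimension at most $n$ has a log minimal model.
\item If $(X,\Delta)$ is $\Q$-factorial dlt and $K_X+\Delta$ is nef, then $\Delta$
is a convex combination of $\Q$-boundaries $\Delta_i$ with $(X,\Delta_i)$ lc and
$K_X+\Delta_i$ nef.
\end{enumerate}
\end{thm}

In \cite{birkar} the hypothesis of (1) is formulated over a base. That form
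follows from ours by passing to the generic fiber; see \cite[Lemma 3.2.1]{bchm}
and \cite[Remark 2.2]{gongyo}.

\begin{thm}[{Gluing, \cite[Theorem 1.4]{fg-rep}}]\label{glue}
Let $(X,\Delta)$ be a $\Q$-factorial dlt $\Q$-pair. If $K_X+\Delta$ is semi-ample
on each component of $\lfloor\Delta\rfloor$, then it is semi-ample on the reduced
scheme $\lfloor\Delta\rfloor$.
\end{thm}

\begin{thm}[{Injectivity, \cite[Theorem 10.13]{kollar}, \cite[Corollary 5.12]{ev}}]\label{inj}
Let $(W,\Gamma)$ be a log smooth klt $\Q$-pair, $h\colon W\to Z$ a surjective
morphism to a smooth variety, and $N$ a nef and big $\Q$-divisor on $Z$. Let
$M\sim_\Q K_W+\Gamma+h^*N$ be a Cartier divisor, and $T$ an effective Cartier
divisor with $h(T)\neq Z$. Then $H^1(W,M)\to H^1(W,M+T)$ is injective.
\end{thm}

\section{Proof of Main Theorem}\label{proof}

The implications will all go through the following statement.

\begin{conj}[Generalized abundance]\label{D}
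For every lc $\Q$-pair $(X,\Delta)$, the divisor $K_X+\Delta$ is abundant.
\end{conj}

We need four lemmas.

\begin{lem}\label{cone}
Conjecture \ref{B}$_n$ implies Conjecture \ref{D}$_{\leq n-1}$ for klt pairs.
\end{lem}

\begin{lem}\label{acc}
Let $(X,\Delta)$ be log smooth with $K_X+\Delta$ pseudo-effective.
\begin{enumerate}
\item There is a rational $\varepsilon\in(0,1)$ with the following property. Let
$\Gamma\geq(1-\varepsilon)\Delta$ be a boundary with the same support as $\Delta$,
and let $X\dashrightarrow X'$ be a $(K_X+\Gamma)$-MMP ending with a Mori fiber
space $X'\to Z$. Then $(X',\Delta')$ is lc and $K_{X'}+\Delta'\equiv_Z0$, where a
prime denotes the transform on $X'$.
\item The divisor $\Delta$ is a convex combination of $\Q$-boundaries $\Delta_i$
with the same support and with $K_X+\Delta_i$ pseudo-effective.
\end{enumerate}
\end{lem}

\begin{lem}\label{lc}
Conjecture \ref{D}$_{\leq d}$ for klt pairs implies Conjecture \ref{D}$_{\leq d}$.
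\end{lem}

\begin{lem}\label{semiample}
Assume Conjecture \ref{D}$_{\leq n-1}$. Let $(X,\Delta)$ be an lc $\Q$-pair with
$L=K_X+\Delta$ nef. If $\dim X\leq n-1$, or if $\dim X=n$ and $\kappa(L)\geq1$,
then $L$ is semi-ample.
\end{lem}

We prove them in this order.

\begin{proof}[Proof of Lemma \ref{cone}]
Let $(X,\Delta)$ be a klt $\Q$-pair with $1\leq\dim X\leq n-1$. By \ref{change} we
may take it to be log smooth. By \ref{num}(b) we may multiply it by an abelian
variety to achieve $\dim X=n-1$. Put $D=K_X+\Delta$, fix an even $r>0$ with $rD$
Cartier, and let $A$ be any very ample divisor with $D+A$ ample.

Let $\pi\colon Y=\mathbb P_X(\mathcal O_X\oplus\mathcal O_X(A))\to X$. Its
tautological divisor $H$ is free, it has a section $E\sim H-\pi^*A$, and
$K_Y+E\sim\pi^*K_X-H$. For a general $G\in|4H|$ put
$$\Delta_Y=E+\pi^*\Delta+\tfrac12G,\qquad\text{so that}\qquad
r(K_Y+\Delta_Y)\sim r(H+\pi^*D).$$
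The pair $(Y,\Delta_Y)$ is log smooth with $\lfloor\Delta_Y\rfloor=E$, hence plt.
The divisor $K_Y+\Delta_Y$ is big, because
$$H+\pi^*D\sim_\Q(1-t)E+\bigl(tH+\pi^*(D+(1-t)A)\bigr)$$
and the last summand is ample for small rational $t>0$.

By Conjecture \ref{B}$_n$, the $r$-th Veronese subring of $R(Y,\Delta_Y)$ is
finitely generated. It is the bigraded ring
$$\bigoplus_{m\geq0}\ \bigoplus_{j=0}^{mr}H^0(X,mrD+jA).$$
Choose finitely many bihomogeneous generators, and let $(m_1,1),\dots,(m_s,1)$ be
the degrees of those with $j=1$. A monomial in the generators with $j=1$ is the
product of one of these and an element with $j=0$. Thus, for large $m$,
$$h^0(X,mrD+A)\leq\sum_{i=1}^sh^0(X,(m-m_i)rD).$$
The right side is $O(m^{\kappa(D)})$ if $\kappa(D)\geq0$, and is zero otherwise.
Hence $\ks(D)\leq\kappa(D)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{acc}]
(1) The variety $X'$ is $\Q$-factorial and $(X',\Gamma')$ is dlt, so
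$(X',(1-\varepsilon)\Delta')$ is lc. By Theorem \ref{HMX}(1), the pair
$(X',\Delta')$ is lc once $\varepsilon$ is small in terms of $\dim X$ and the
coefficients of $\Delta$.

Let $C$ be a curve in a fiber of $X'\to Z$. Since $\rho(X'/Z)=1$ and such curves
cover $X'$, pseudo-effective divisors have non-negative degree on $C$. Therefore
$$(K_{X'}+(1-\varepsilon)\Delta')\cdot C\leq(K_{X'}+\Gamma')\cdot C<0
\leq(K_{X'}+\Delta')\cdot C.$$
So $\Delta'$ is ample over $Z$, and $K_{X'}+t\Delta'\equiv_Z0$ for some
$t\in(1-\varepsilon,1]$. If $t<1$ occurred for arbitrarily small $\varepsilon$, we
would obtain a strictly increasing sequence $t_k$ of such values. The general
fibers would then be lc pairs with numerically trivial log canonical divisor and
non-zero boundary. Their coefficients would take infinitely many values in the DCC
set $\{t_kb\mid k\geq1,\ b\text{ a coefficient of }\Delta\}$. This contradicts
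Theorem \ref{HMX}(2).

(2) In the real span of the components of $\Delta$, let $V$ be the smallest affine
subspace defined over $\Q$ that contains $\Delta$. A coefficient equal to $1$ in
$\Delta$ equals $1$ throughout $V$. So every $\Gamma\in V$ near $\Delta$ is a
boundary with the same support and with $\Gamma\geq(1-\varepsilon)\Delta$. Suppose
that $K_X+\Gamma$ is not pseudo-effective. Take $X'\to Z$ from Theorem
\ref{BCHM}(1), and $C$ as above. The condition $(K_{X'}+\Theta')\cdot C=0$ is an
affine equation in $\Theta$ with rational coefficients. By (1) it holds for
$\Theta=\Delta$, hence on all of $V$. This contradicts $(K_{X'}+\Gamma')\cdot C<0$.
Thus $K_X+\Gamma$ is pseudo-effective for all $\Gamma$ in a neighborhood of
$\Delta$ in $V$, and $\Delta$ is a convex combination of rational points of this
neighborhood.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lc}]
We use induction on the dimension, the case of a point being trivial. We may
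assume that the $\Q$-pair $(X,\Delta)$ is log smooth and that $D=K_X+\Delta$ is
pseudo-effective. Put $S=\lfloor\Delta\rfloor$ and take $\varepsilon$ from Lemma
\ref{acc}(1). The divisors $D-\varepsilon S$ and $D_1=D-\frac\varepsilon2S$ belong
to klt pairs, so they are abundant.

If $D-\varepsilon S$ is pseudo-effective, it is therefore $\Q$-linearly equivalent
to an effective divisor. By \ref{num}(a), the identities
$$D=D_1+\tfrac\varepsilon2S,\qquad 2D_1=D+(D-\varepsilon S)$$
show that $D$ and $D_1$ have the same $\kappa$ and the same $\ks$. So $D$ is
abundant.

Otherwise, let $X\dashrightarrow X'\to Z$ be a $(D-\varepsilon S)$-MMP ending with
a Mori fiber space. By Lemma \ref{acc}(1) and the contraction theorem,
$(X',\Delta')$ is lc and $K_{X'}+\Delta'\sim_{\Q,Z}0$. Hence $S'$ and $\Delta'$
are ample over $Z$, and some component of $S'$ dominates $Z$.

The pair $(X',\Delta')$ may fail the condition of \ref{change}, so we put back the
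divisors responsible for this. Let $\mathcal E$ be the finite set of prime
divisors $P$ on $X$ with $a(P,X',\Delta')<a(P,X,\Delta)$. They are exceptional
over $X'$ and satisfy $a(P,X',\Delta')<0$. For small rational $\delta>0$, the pair
$(X',(1-\delta)\Delta')$ is klt, its log canonical divisor is anti-ample over $Z$,
and the members of $\mathcal E$ still have negative discrepancy. By Theorem
\ref{BCHM}(2) there is $\mu\colon Y\to X'$ extracting exactly $\mathcal E$. The
crepant pull-back of this klt pair shows that Theorem \ref{BCHM}(3) applies to
$Y\to Z$.

Let $\Delta_Y$ be the transform of $\Delta$ on $Y$. By the choice of $\mathcal E$,
$$K_Y+\Delta_Y+E=\mu^*(K_{X'}+\Delta')\qquad\text{with }E\geq0.$$
In particular $(Y,\Delta_Y)$ is lc. Every prime divisor on $Y$ appears on $X$,
with the same coefficient in the boundary. A prime divisor $P$ on $X$ that does
not appear on $Y$ lies outside $\mathcal E$, so
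$$a(P,X,\Delta)\leq a(P,X',\Delta')\leq a(P,Y,\Delta_Y).$$
By \ref{change}, the divisor $K_Y+\Delta_Y$ has the same $\kappa$ and $\ks$ as
$D$. In particular it is pseudo-effective. As $K_Y+\Delta_Y\sim_{\Q,Z}-E$, no
component of $E$ dominates $Z$. Thus $K_Y+\Delta_Y$ is $\Q$-linearly trivial over
a dense open set $U\subset Z$.

Run a $(K_Y+\Delta_Y)$-MMP over $Z$ as in Theorem \ref{BCHM}(3), and replace
$(Y,\Delta_Y)$ by the resulting lc pair. This preserves $\kappa$ and $\ks$, and
changes nothing over $U$. Now $K_Y+\Delta_Y$ is semi-ample over $Z$. So
$K_Y+\Delta_Y\sim_\Q h^*N$ for a contraction $h\colon Y\to Z_1$ and a $\Q$-Cartier
divisor $N$, where $Z_1\to Z$ is an isomorphism over $U$. Some component of
$\lfloor\Delta_Y\rfloor$ dominates $Z$, and hence $Z_1$. Let $T$ be its
normalization. Adjunction gives an lc $\Q$-pair $(T,\Delta_T)$ such that
$K_T+\Delta_T$ is $\Q$-linearly equivalent to the pull-back of $N$ by the
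surjection $T\to Z_1$. By induction $K_T+\Delta_T$ is abundant. By \ref{num}(b),
so are $N$ and $K_Y+\Delta_Y$, and therefore so is $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{semiample}]
We use induction on $\dim X$. If $\kappa(L)\leq0$, then $\dim X\leq n-1$, so
$\kappa(L)=\ks(L)=0$. Then $L$ is numerically trivial and has an effective
multiple, so $L\sim_\Q0$. From now on let $\kappa(L)\geq1$.

\smallskip
\emph{Step 1. The divisor $L$ is abundant.}
Take a log smooth model $p\colon(W,\Delta_W)\to X$ on which the Iitaka fibration
of $L$ is a morphism $h\colon W\to Z$. By \ref{change}, this is also the Iitaka
fibration of $K_W+\Delta_W$. So a very general fiber $F$ has
$\kappa(K_F+\Delta_W|_F)=0$. Since $\dim F\leq n-1$, we get
$$\ks(p^*L|_F)\leq\ks(K_F+\Delta_W|_F)=0,$$
and hence $p^*L|_F\equiv0$. An effective divisor $G\sim_\Q p^*L$ is thus disjoint
from a very general fiber, so $G\leq h^*H$ for some ample divisor $H$ on $Z$. It
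follows that $\ks(L)\leq\dim Z=\kappa(L)$.

\smallskip
Suppose, for a contradiction, that the stable base locus $\mathbf B$ of $L$ is not
empty.

\smallskip
\emph{Step 2. We may assume that some divisor $P$ with $a(P,X,\Delta)=-1$ has its
center in $\mathbf B$.}
Choose $l$ such that $lL$ is Cartier and $|lL|$ has base locus $\mathbf B$. Let $G$
be the sum of $k$ general members of $|lL|$. By Bertini's theorem $(X,\Delta+G)$ is
lc outside $\mathbf B$. For large $k$ it is not lc, since $G$ has multiplicity at
least $k$ along any fixed divisor over $X$ centered in $\mathbf B$. Let
$c\in[0,1)\cap\Q$ be the log canonical threshold of $G$ with respect to
$(X,\Delta)$. A divisor $P$ computing it satisfies
$$a(P,X,\Delta+G)<a(P,X,\Delta+cG)=-1,$$
so its center lies in $\mathbf B$. Since $K_X+\Delta+cG\sim_\Q(1+ckl)L$, we may
replace $\Delta$ by $\Delta+cG$.

\smallskip
\emph{Step 3. The center of $P$ does not lie in $\mathbf B$.}
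By Step 1 we can write $p^*L\sim_\Q h^*N$ as in \eqref{pullback}, with
$h\colon W\to Z$ surjective and $N$ nef and big. Blowing up further, we arrange
that $p\colon W\to X$ is a log resolution of $(X,\Delta)$, that $P$ is a divisor
on $W$, and that $p$ factors through a dlt blow-up $(X_1,\Delta_1)$ of
$(X,\Delta)$. Write
$$p^*L=K_W+T+\Gamma-E.$$
Here $T\supset P$ is the sum of the divisors on $W$ of discrepancy $-1$, the pair
$(W,\Gamma)$ is log smooth and klt, and $E\geq0$ is an integral $p$-exceptional
divisor having no component in common with $T$.

By adjunction and induction, $K_{X_1}+\Delta_1$ is semi-ample on each component of
$\lfloor\Delta_1\rfloor$. By Theorem \ref{glue} it is semi-ample on
$\lfloor\Delta_1\rfloor$. The reduced scheme $T$ maps into
$\lfloor\Delta_1\rfloor$, so $p^*L|_T$ is semi-ample.

Semi-ampleness descends along surjective morphisms of normal varieties, by Stein
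factorization and taking norms. If a component of $T$ dominated $Z$, then $N$, and
with it $L$, would be semi-ample. Hence $h(T)\neq Z$. For sufficiently divisible
$m\geq2$ we have
$$mp^*L+E-T\sim_\Q K_W+\Gamma+(m-1)h^*N,$$
so Theorem \ref{inj} shows that the restriction map
$$H^0(X,mL)=H^0(W,mp^*L+E)\longrightarrow H^0(T,(mp^*L+E)|_T)$$
is surjective. Since $mp^*L|_T$ is free and $P$ is not a component of $E$, the
target contains a section that does not vanish identically on $P$. It lifts to a
section of $mL$ that does not vanish identically on $p(P)$. This contradicts
Step~2.
\end{proof}

The theorem follows by putting the lemmas together.

\begin{proof}[Proof of Theorem \ref{main}]
Conjecture \ref{B}$_n$ is a special case of Conjecture \ref{A}$_n$, and it implies
Conjecture \ref{D}$_{\leq n-1}$ by Lemmas \ref{cone} and \ref{lc}. Conjecture
\ref{C}$_{\leq n-1}$ also implies Conjecture \ref{D}$_{\leq n-1}$: if $K_X+\Delta$
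is pseudo-effective, pass by \ref{change} to a log smooth model and then to a good
minimal model. It remains to deduce Conjectures \ref{C}$_{\leq n-1}$ and
\ref{A}$_n$ from Conjecture \ref{D}$_{\leq n-1}$, which we now assume.

Let $(X,\Delta)$ be an lc pair of dimension at most $n-1$, with real coefficients
and with $K_X+\Delta$ pseudo-effective. By Lemma \ref{acc}(2), the log canonical
divisor of a log smooth model is a convex combination of pseudo-effective abundant
$\Q$-divisors. Pushing forward, we see that $(X,\Delta)$ is effective. So the
hypothesis of Theorem \ref{Birkar}(1) holds, and $(X,\Delta)$ has a log minimal
model. This model is good by Theorem \ref{Birkar}(2) and Lemma \ref{semiample}.
This proves Conjecture \ref{C}$_{\leq n-1}$.

Now let $(X,\Delta)$ be an lc $\Q$-pair of dimension $n$. If
$\kappa(K_X+\Delta)\leq0$, then $R(X,\Delta)$ is a graded domain whose pieces have
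dimension at most one. It is finitely generated because every submonoid of
$\mathbb N$ is. If $\kappa(K_X+\Delta)\geq1$, then Theorem \ref{Birkar}(1) gives a
log minimal model $(Y,\Delta_Y)$, and $K_Y+\Delta_Y$ is semi-ample by Lemma
\ref{semiample}. Hence $R(X,\Delta)=R(Y,\Delta_Y)$ is finitely generated. This
proves Conjecture \ref{A}$_n$.
\end{proof}

We have shown that all three statements are equivalent to Conjecture
\ref{D}$_{\leq n-1}$. Together with Lemma \ref{lc}, this gives Corollary
\ref{cor}.

\begin{rem}
The ACC theorems and the gluing theorem have not been eliminated, but each is
confined to one place: the former to Lemma \ref{acc}(1), the latter to Step 3 of
Lemma \ref{semiample}. Neither gluing nor Theorem \ref{Birkar} is needed to pass
from Conjecture \ref{B}$_n$ to Conjecture \ref{D}$_{\leq n-1}$ and to
non-vanishing for lc pairs with real coefficients. In \cite{fg}, non-vanishing in
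each dimension is obtained only after semi-ampleness in all lower dimensions.
\end{rem}

\end{document}
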